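\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bO}{\partial\Omega}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Mixed problem for the Darcy-Forchheimer-Brinkman system]{The mixed problem for the Darcy-Forchheimer-Brinkman system: large data and $1<p<2+\varepsilon$ on creased domains, and a counterexample without the crease}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mixed Dirichlet-Neumann problem for the semilinear Darcy-Forchheimer-Brinkman system on bounded Lipschitz domains in $\R^3$. On creased domains we prove well-posedness in $L_p$-based Besov spaces for all $1<p<2+\varepsilon$ and data of any size, with uniqueness among all weak solutions. Gutt, Kohr, Mikhailov and Wendland had obtained this for $p$ near $2$, small data and small solutions. Our range of $p$ is new also for the linear Stokes and Brinkman systems. We then show that the crease cannot be dropped. We construct a Lipschitz domain, divided by a Lipschitz curve into a Dirichlet and a Neumann part, in which a finite energy Stokes flow is unbounded and the $L_p$ estimate fails for all $p$ near $1$. Thus the $L_p$ theory of the mixed problem, known for the Laplacian in general Lipschitz domains and for the Lam\'e system in the plane, does not extend to the three-dimensional Stokes system.
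\end{abstract}

\maketitle

\section{Introduction}

Mixed boundary conditions describe a viscous fluid whose velocity is given on one part of the boundary and which is subject to a given force on the rest. Solvability with data in $L_p$ depends on how the two parts meet. Brown \cite{Br} solved the $L_2$ mixed problem for the Laplacian on creased Lipschitz domains, where they meet at an angle less than $\pi$. Sykes and Brown \cite{SB} reached $1<p\le2$, and I. Mitrea and M. Mitrea \cite{MM} treated Sobolev and Besov scales. For systems on creased domains, the known results concern $p$ equal or close to $2$. They are due to Brown and Mitrea \cite{BM} for the Lam\'e system and to Brown, Mitrea, Mitrea and Wright \cite{BMMW} for the Stokes system. By contrast, the pure Neumann and regularity problems in $\R^3$ are solvable for $1<p<2+\varepsilon$, by Dahlberg and Kenig \cite{DK} for the Lam\'e system and Mitrea and Wright \cite{MW} for the Stokes system.

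Without a crease the $L_2$ theory fails. Nevertheless, Ott and Brown \cite{OB1} and Taylor, Ott and Brown \cite{TOB} proved that the mixed problem for the Laplacian is solvable for $p$ in some interval $(1,p_0)$ on general Lipschitz domains. Dong and Ulmer \cite{DU} recently extended this to scalar equations with variable coefficients. These proofs rest on the H\"older continuity of weak solutions. For systems this continuity is available in the plane, where Ott and Brown \cite{OB2} solved the $L_p$ problem for the Lam\'e system, and Green functions for the Stokes system were constructed in \cite{OKB,CY}. Elliptic systems in higher dimensions were left as an open question in \cite{OB2}.

The semilinear Darcy-Forchheimer-Brinkman system models flow in porous media. Gutt, Kohr, Mikhailov and Wendland \cite[Theorem 7.1]{GKMW} solved its mixed problem on creased domains in $\R^3$ for $|p-2|<\varepsilon$ and small data, with uniqueness in a small ball. A larger range of $p$ for the linear problem is mentioned in their introduction, but their Theorems 6.6 and 6.9 are stated and proved for $|p-2|<\varepsilon$. Related Robin and Dirichlet-Robin problems are studied in \cite{Med,Gu}.

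In this paper we first extend the linear theory on creased domains to all $1<p<2+\varepsilon$ (Theorem \ref{linear}). We use decay estimates for data of mean zero, in the tradition of \cite{DK,SB,OB2}, and obtain them by localization and duality. Next we solve the semilinear problem in the same range, with no restriction on the size of the data or of the solution, and with a larger class of body forces (Theorem \ref{main}). Here we use the classical monotonicity method \cite{Li}, applied to a correction term, since the solution itself may have infinite energy. The upper limit $2+\varepsilon$ cannot be replaced by a fixed number greater than $2$ (Remark \ref{sharp}).

Finally, we show that these results are false if the crease is removed and all other hypotheses are kept (Theorem \ref{counter}). Finite energy solutions can then be unbounded, and no $L_p$ estimate holds for $p$ near $1$. This answers the question of extending \cite{OB1,TOB,OB2} negatively for the Stokes and Brinkman systems in $\R^3$. We do not treat the Lam\'e system. Unbounded solutions were known in elasticity for nonhomogeneous media \cite{NS}. In our example the coefficients are constant and the singularity comes from the boundary alone.

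\section{Functional setting and known results}

This section fixes the notion of solution and states the results that we take from \cite{GKMW}. Some standard tools are listed as (A1)--(A4) in Appendix \ref{app}. We use the same notation for spaces of scalar and of vector functions.

\subsection{Domains, spaces and weak solutions}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with connected boundary and outward normal $\nu$. Let $\bO$ be decomposed into two nonempty disjoint \emph{admissible patches} $S_D$ and $S_N$. Thus, near each point of their common boundary, there are orthogonal coordinates and Lipschitz functions $\Phi,\Psi$ such that $\Omega=\{x_3>\Phi(x_1,x_2)\}$, and $S_D,S_N$ are the parts of the graph where $x_1<\Psi(x_2)$ and $x_1>\Psi(x_2)$. The domain is \emph{creased} if one can also arrange that $\partial_1\Phi\le-\delta_D$ on $S_D$ and $\partial_1\Phi\ge\delta_N$ on $S_N$, where $\delta_D,\delta_N\ge0$ and $\delta_D+\delta_N>0$; see \cite[Definitions 6.1--6.3]{GKMW}.

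We write $\gamma$ for the trace and $M$ for the non-tangential maximal operator. Let $W^1_{r,D}$ be the space of fields in $W^1_r(\Omega)$ with zero trace on $S_D$. For $1<r<\infty$, Lipschitz fields vanishing on $S_D$ are dense in it. Put
\[
\E(u)=\tfrac12(\nabla u+\nabla u^{\top}),\quad \sigma(u,\pi)=2\E(u)-\pi I,\quad a_G(u,v)=2\int_G\E(u):\E(v),
\]
and $a_G(u)=a_G(u,u)$. If $\dv\sigma(u,\pi)$ is integrable, the conormal derivative $t(u,\pi)$ is defined by
$\langle t(u,\pi),\varphi\rangle=\int_\Omega\sigma(u,\pi):\nabla\varphi+\dv\sigma(u,\pi)\cdot\varphi$ for Lipschitz $\varphi$.

For constants $\alpha,\beta\ge0$ we consider the problem
\begin{equation}\label{P}
\left\{\begin{array}{l}
\triangle u-\alpha u-\beta|u|u-\nabla\pi=f,\quad \dv u=0\ \text{ in }\Omega,\\
\gamma u|_{S_D}=h,\quad t(u,\pi)|_{S_N}=g.
\end{array}\right.
\end{equation}

\begin{definition}
A \emph{weak solution} of \eqref{P} is a pair $(u,\pi)\in W^1_{3/2}(\Omega)\times L_{3/2}(\Omega)$ with $\dv u=0$, $\gamma u|_{S_D}=h$ and
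\begin{equation}\label{weak}
\int_\Omega\sigma(u,\pi):\nabla\varphi+(\alpha u+\beta|u|u+f)\cdot\varphi=\int_{S_N}g\cdot\varphi
\end{equation}
for all Lipschitz $\varphi$ vanishing on $S_D$. It has \emph{finite energy} if $(u,\pi)\in W^1_2(\Omega)\times L_2(\Omega)$.
\end{definition}

For $1<p<\infty$ let $p^*=\max\{p,2\}$ and $q(p)=3p/(p+2)$, so that $1<q(p)<p$. Set
\begin{gather*}
\mathcal X_p=B^{1+1/p}_{p,p^*}(\Omega)\times B^{1/p}_{p,p^*}(\Omega),\qquad
\mathcal Y_p=L_{q(p)}(\Omega)\times H^1_p(S_D)\times L_p(S_N),\\
\tn{u,\pi}_p=\|(u,\pi)\|_{\mathcal X_p}+\|\gamma u\|_{H^1_p(\bO)}+\|t(u,\pi)\|_{L_p(\bO)}.
\end{gather*}
Here $H^1_p(S_D)$ consists of restrictions from $H^1_p(\bO)$. We use the embeddings \cite[Section 2.2]{RS}
\begin{equation}\label{emb}
\mathcal X_p\subset W^1_{3/2}\times L_{3/2},\qquad \mathcal X_2\subset W^1_3\times L_3,\qquad B^{1+1/p}_{p,p}\subset C^{1-2/p}(\overline\Omega)\quad(p>2).
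\end{equation}
By Green's formula, the solutions considered in \cite{GKMW} are weak solutions.

\subsection{The Brinkman system}
Let $\alpha>0$. The following is contained in \cite[Theorems 5.1, 5.2, 5.5 and 6.6]{GKMW}, where the non-tangential and weak boundary values are also shown to agree. It builds on \cite{MW,BMMW}.

\begin{proposition}\label{known}
There is $\varepsilon\in(0,1)$ such that the system $\triangle u-\alpha u-\nabla\pi=0$, $\dv u=0$ has a solution in each of the following cases.
\begin{itemize}
\item[$(i)$] $1<p<2+\varepsilon$ and $\gamma u\in H^1_p(\bO)$ is prescribed, with zero flux.
\item[$(ii)$] $1<p<2+\varepsilon$ and $t(u,\pi)\in L_p(\bO)$ is prescribed.
\item[$(iii)$] $\Omega$ is creased, $|p-2|<\varepsilon$, and $\gamma u|_{S_D}\in H^1_p(S_D)$, $t(u,\pi)|_{S_N}\in L_p(S_N)$ are prescribed.
\end{itemize}
In each case $\tn{u,\pi}_p$ and the $L_p(\bO)$ norms of $M(u)$, $M(\nabla u)$, $M(\pi)$ are bounded by a constant times the norm of the data. In $(ii)$ and $(iii)$ the solution is unique among those for which these maximal functions belong to $L_p(\bO)$.
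\end{proposition}

\begin{lemma}\label{volume}
Let $1<p<\infty$, $q=q(p)$, $F\in L_q(\Omega)$ and $d\in W^1_q(\Omega)$. There is a pair $(U,P)$ with $\dv\sigma(U,P)-\alpha U=F$, $\dv U=d$ and
$\tn{U,P}_p\le C(\|F\|_{L_q}+\|d\|_{W^1_q})$.
\end{lemma}

\begin{proof}
Extend $d$ to a compactly supported function and put $U_1=\nabla\triangle^{-1}d\in W^2_q(\Omega)$. Add to $(U_1,0)$ the Brinkman Newtonian potentials of $F-\dv\sigma(U_1,0)+\alpha U_1$. They belong to $W^2_q\times W^1_q$ by \cite[Corollary 3.2]{GKMW}. For our $q$, the trace maps $W^1_q(\Omega)$ into $L_p(\bO)$. Also, the Jawerth--Franke embedding \cite[Section 2.2.3]{RS} gives $W^k_q\subset B^{k-1+1/p}_{p,q}\subset B^{k-1+1/p}_{p,p^*}$ for $k=1,2$. The estimate follows.
\end{proof}

\section{The mixed problem for the Brinkman system with $1<p<2+\varepsilon$}

In this section $\Omega$ is creased, $\alpha>0$ and $\beta=0$. We fix $p_1\in(2,2+\varepsilon)$ and put $q_1=q(p_1)<2$ and $\lambda=1-2/p_1>0$.

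\subsection{Local estimates}
Let $O\subset\R^3$ be open. We call $(w,\varpi)\in W^1_{2,D}\times L_2(\Omega)$ a \emph{null solution in $O$} if $\dv w=0$ in $\Omega\cap O$ and $\int_\Omega\sigma(w,\varpi):\nabla\varphi+\alpha w\cdot\varphi=0$ for all $\varphi\in W^1_{2,D}$ supported in $O$. Put
\[
\mathcal E(w,\varpi;O)=\|\nabla w\|_{L_2(\Omega\cap O)}+\|\varpi\|_{L_2(\Omega\cap O)}+\|w\|_{L_6(\Omega\cap O)}.
\]

\begin{lemma}\label{local}
Let $0<R\le\operatorname{diam}\Omega$ and let $O$ lie in a ball of radius $4R$. Let $\chi\in C_0^\infty(O)$ satisfy $|\nabla^k\chi|\le CR^{-k}$ for $k\le2$. Then every null solution in $O$ satisfies
\[
\tn{\chi w,\chi\varpi}_{p_1}\le CR^{-\lambda-1/2}\,\mathcal E(w,\varpi;O).
\]
\end{lemma}

\begin{proof}
Let $B=w\otimes\nabla\chi+\nabla\chi\otimes w$. The pair $(v,\varpi')=(\chi w,\chi\varpi)$ is a finite energy solution of
\begin{gather*}
\dv\sigma(v,\varpi')-\alpha v=F:=\sigma(w,\varpi)\nabla\chi+\dv B,\qquad \dv v=d:=\nabla\chi\cdot w,\\
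\gamma v|_{S_D}=0,\qquad t(v,\varpi')|_{S_N}=B\nu .
\end{gather*}
By Korn's inequality and (A1) this problem has only one finite energy solution. Lemma \ref{volume} and Proposition \ref{known}$(iii)$ provide one, with
\[
\tn{v,\varpi'}_{p_1}\le C\big(\|F\|_{L_{q_1}}+\|d\|_{W^1_{q_1}}+\|B\|_{W^1_{q_1}}\big).
\]
By H\"older's inequality the right side is at most $CR^{3/q_1-5/2}\mathcal E(w,\varpi;O)$. Finally, $3/q_1-5/2=-\lambda-1/2$.
\end{proof}

For $g\in L_2(\bO)$, let $(u,\pi)$ be the solution from Proposition \ref{known}$(iii)$ with data $h=0$ and $g|_{S_N}$. Set $\mathcal Tg=t(u,\pi)$. The operator $\mathcal T$ is bounded on $L_2(\bO)$.

\begin{lemma}\label{horm}
If $b\in L_2(\bO)$ is supported in $B(x_0,r)$, $x_0\in\bO$, and $\int_{\bO}b=0$, then
\[
\int_{\bO\setminus B(x_0,8r)}|\mathcal Tb|\le C\|b\|_{L_1(\bO)}.
\]
\end{lemma}

\begin{proof}
Let $(u,\pi)$ be the solution defining $\mathcal Tb$. Let $8r\le R\le\operatorname{diam}\Omega$ and $O=\{R/2<|x-x_0|<4R\}$. Take a matrix field $F$, a function $d$ and a vector field $k$, all vanishing outside $\Omega\cap O$, with $\|F\|_{L_2}+\|d\|_{L_2}+\|k\|_{L_{6/5}}\le1$. By Korn's inequality and (A1), there is $(w,\varpi)\in W^1_{2,D}\times L_2$, of norm at most $C$, such that $\dv w=-d$ and
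\[
\int_\Omega\sigma(w,\varpi):\nabla\varphi+\alpha w\cdot\varphi=\int_\Omega F:\nabla\varphi+k\cdot\varphi\qquad(\varphi\in W^1_{2,D}).
\]
It is a null solution in $B(x_0,R/2)$. Lemma \ref{local} and \eqref{emb} give
\[
|w(x)-w(x_0)|\le Cr^\lambda R^{-\lambda-1/2}\qquad(x\in\overline\Omega\cap B(x_0,r)).
\]
Test the equation for $w$ with $u$, and the equation for $u$ with $w$. Since $w=0$ on $S_D$ and $b$ has mean zero,
\[
\int_\Omega F:\nabla u+k\cdot u+d\,\pi=\int_{S_N}b\cdot w=\int_{\bO}b\cdot(w-w(x_0)).
\]
Taking the supremum over $F,d,k$, we obtain $\mathcal E(u,\pi;O)\le Cr^\lambda R^{-\lambda-1/2}\|b\|_{L_1}$.

Now $(u,\pi)$ is a null solution in $O$. Apply Lemma \ref{local} with $\chi=1$ near $\{R\le|x-x_0|\le2R\}$. By H\"older's inequality on $\bO$,
\[
\int_{\bO\cap\{R\le|x-x_0|\le2R\}}|\mathcal Tb|\le CR^{1+\lambda}R^{-\lambda-1/2}\mathcal E(u,\pi;O)\le C(r/R)^\lambda\|b\|_{L_1}.
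\]
It remains to sum over $R=2^jr$, $j\ge3$.
\end{proof}

\subsection{Well-posedness of the linear problem}

\begin{theorem}\label{linear}
Let $\Omega\subset\R^3$ be creased, $\alpha>0$, $\beta=0$ and $1<p<2+\varepsilon$. For every $(f,h,g)\in\mathcal Y_p$, problem \eqref{P} has exactly one weak solution, and
\[
\tn{u,\pi}_p\le C\|(f,h,g)\|_{\mathcal Y_p}.
\]
If $f=0$, the same bound holds for the $L_p(\bO)$ norms of $M(u)$, $M(\nabla u)$ and $M(\pi)$.
\end{theorem}

\begin{proof}
By Lemma \ref{volume}, it suffices to prove existence for $f=0$. For $p\ge2$ this is Proposition \ref{known}$(iii)$, so let $p<2$. Extend $h$ to $H^1_p(\bO)$, and make its flux zero by adding a multiple of a fixed Lipschitz field supported in $S_N$. Subtracting the solution from Proposition \ref{known}$(i)$, we reduce to $h=0$.

Boundedness on $L_2$ and Lemma \ref{horm} are the two properties needed in the Calder\'on--Zygmund proof of the weak type $(1,1)$ inequality on the space of homogeneous type $\bO$ \cite[Chapter III]{CW}. By interpolation, $\|\mathcal Tg\|_{L_p}\le C\|g\|_{L_p}$ for $g\in L_2(\bO)$. For such $g$, the solution of the mixed problem has its maximal functions in $L_2\subset L_p$. It is therefore the solution from Proposition \ref{known}$(ii)$ with datum $\mathcal Tg$, and all the asserted norms are at most $C\|g\|_{L_p}$. A general $g\in L_p(S_N)$ is reached by density.

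For uniqueness, let $(u,\pi)$ be a weak solution with zero data. Given $F\in C_0^\infty(\Omega)$, let $(w,\varpi)\in\mathcal X_2\subset W^1_3\times L_3$ be a solution with data $(F,0,0)$. By density, $w\in W^1_{3,D}$ is a test field for $u$, and $u\in W^1_{3/2,D}$ is a test field for $w$. Comparing the two identities gives $\int_\Omega F\cdot u=0$, so $u=0$. Then $\int_\Omega\pi\dv\varphi=0$ for all test fields. Hence $\pi$ is constant, and a test field with nonzero flux through $S_N$ shows that $\pi=0$.
\end{proof}

\section{The mixed problem for the semilinear Darcy-Forchheimer-Brinkman system with arbitrary data}

We now turn to the full system. Let $\varepsilon$ be the number from Proposition \ref{known} for $\alpha=1$. It depends only on $\Omega$ and the decomposition of its boundary.

\begin{theorem}\label{main}
Let $\Omega\subset\R^3$ be a bounded creased Lipschitz domain with connected boundary. Let $\alpha,\beta\ge0$ and $1<p<2+\varepsilon$. For every
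\[
(f,h,g)\in\mathcal Y_p=L_{3p/(p+2)}(\Omega)\times H^1_p(S_D)\times L_p(S_N),
\]
problem \eqref{P} has exactly one weak solution. It satisfies
\[
(u,\pi)\in B^{1+1/p}_{p,p^*}(\Omega)\times B^{1/p}_{p,p^*}(\Omega),\qquad \gamma u\in H^1_p(\bO),\qquad t(u,\pi)\in L_p(\bO).
\]
If $(\tilde u,\tilde\pi)$ corresponds to $(\tilde f,\tilde h,\tilde g)$, and both sets of data have norm at most $\mu$, then
\begin{equation}\label{lip}
\tn{u-\tilde u,\pi-\tilde\pi}_p\le C(1+\mu)^4\|(f-\tilde f,h-\tilde h,g-\tilde g)\|_{\mathcal Y_p},
\end{equation}
where $C=C(\Omega,S_D,\alpha,\beta,p)$.
\end{theorem}

\begin{proof}
Put $\mathcal N(u)=\alpha u+\beta|u|u$. This map is monotone, and $|\mathcal N(u)-\mathcal N(v)|\le C(1+|u|+|v|)|u-v|$. Below, the \emph{linear problem} means \eqref{P} with $\alpha=1$, $\beta=0$. A weak solution of \eqref{P} solves the linear problem with $f$ replaced by $f+\mathcal N(u)-u$. Let $r=3$ if $p\le2$ and $r=6$ if $p>2$. Then $q(p)\le r/2$, and by \eqref{emb} the velocities in $\mathcal X_p$ belong to $L_r(\Omega)$.

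\emph{Existence.} Let $(U,P)$ solve the linear problem with data $(f,h,g)$, so that $\|U\|_{L_r}\le C\mu$. On the space $V$ of solenoidal fields in $W^1_{2,D}$ consider the functional
\[
v\mapsto\frac12a_\Omega(v)+\int_\Omega\frac\alpha2|U+v|^2+\frac\beta3|U+v|^3-U\cdot v .
\]
It is continuous and convex, and it is coercive by Korn's inequality. Its minimizer satisfies
\begin{equation}\label{EL}
a_\Omega(v,\varphi)+\int_\Omega(\mathcal N(U+v)-U)\cdot\varphi=0\qquad(\varphi\in V).
\end{equation}
By (A1) there is an associated pressure $\varpi\in L_2(\Omega)$, and $(u,\pi)=(U+v,P+\varpi)$ is a weak solution of \eqref{P}. Since $u\in L_r$, we have $\mathcal N(u)-u\in L_{r/2}\subset L_{q(p)}$. Theorem \ref{linear}, including its uniqueness assertion, gives $\tn{u,\pi}_p<\infty$.

\emph{Uniqueness.} Let $(u_1,\pi_1)$ and $(u_2,\pi_2)$ be weak solutions with the same data. Then $u_1,u_2\in L_3$. The difference $w=u_1-u_2$ solves the linear problem with zero boundary data and body force $\mathcal N(u_1)-\mathcal N(u_2)-w\in L_{3/2}=L_{q(2)}$. By Theorem \ref{linear} with $p=2$, the difference has finite energy. We may therefore test with $w$:
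\[
a_\Omega(w)+\int_\Omega(\mathcal N(u_1)-\mathcal N(u_2))\cdot w=0 .
\]
Both terms are nonnegative, so $w=0$. Then $\pi_1=\pi_2$ by Theorem \ref{linear}.

\emph{The estimate.} Taking $\varphi=v$ in \eqref{EL} and using monotonicity gives $a_\Omega(v)\le\int_\Omega(U-\mathcal N(U))\cdot v$. Thus $\|v\|_{W^1_2}\le C(\mu+\mu^2)$, and likewise for $\tilde v$. Subtract the two identities \eqref{EL} and take $\varphi=v-\tilde v$. By monotonicity,
\[
a_\Omega(v-\tilde v)\le\int_\Omega\big(U-\tilde U-\mathcal N(U+\tilde v)+\mathcal N(\tilde U+\tilde v)\big)\cdot(v-\tilde v).
\]
Hence $\|u-\tilde u\|_{L_r}\le C(1+\mu)^2\|U-\tilde U\|_{L_r}$, and
\[
\|\mathcal N(u)-\mathcal N(\tilde u)-(u-\tilde u)\|_{L_{r/2}}\le C(1+\mu)^4\|U-\tilde U\|_{L_r}.
\]
Theorem \ref{linear}, applied to $U-\tilde U$ and then to $u-\tilde u$, yields \eqref{lip}.
\end{proof}

\begin{remark}\label{sharp}
No exponent $p>2$ works for all creased domains. This follows from the classical edge singularity. Let $\Omega$ be a tetrahedron with an edge on the $x_3$-axis, whose adjacent faces lie in the half-planes $\vartheta=0$ and $\vartheta=\omega$ of cylindrical coordinates $(r,\vartheta,x_3)$. Let $S_D$ be the first of these faces; then $\Omega$ is creased. Put $\kappa=\pi/(2\omega)$, where $\omega\in(\pi/2,\pi)$. The field $u=(0,0,r^\kappa\sin\kappa\vartheta)$, with zero pressure, solves \eqref{P} with bounded $f$ and $h=0$. Its traction vanishes on the face $\vartheta=\omega$ and belongs to $L_4$ on the two faces transversal to the edge. However, $\gamma u\notin H^1_p(\bO)$ for $p\ge1/(1-\kappa)$, and $1/(1-\kappa)\to2$ as $\omega\to\pi$.
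\end{remark}

\section{The mixed problem on a Lipschitz domain without a crease}

In this section we construct the counterexample. The mechanism is a lever. A no-slip plate in a uniform stream creates a small rotation at a distant point of the traction-free boundary. A long needle attached at that point turns the rotation into a large velocity at its tip. We repeat this configuration on the tip at geometrically decreasing scales. Then we join the plates into a single admissible patch, by a sector so thin that the flow is almost unchanged.

\subsection{Notation}
Let $x'=(x_1,x_2)$, $e=(1,0,0)$, $\tau(x)=x_3-x_2$ and $H=\{\tau>0\}$. Let $B_s$ be the ball of radius $s$ about the origin, and put
\[
H_s=H\cap B_s,\qquad H_{s,t}=H_t\setminus\overline{B_s},\qquad [u]_s=\big\|\,u/|x|\,\big\|_{L_2(H_{1,s})}.
\]
Let $G$ be a domain, $\Sigma\subset\overline G$ and $B$ a ball. A \emph{$\Sigma$-flow in $G\cap B$} is a solenoidal field $u\in W^1_2(G\cap B)$ which vanishes on $\Sigma$ and satisfies $a_{G\cap B}(u,\varphi)=0$ for all solenoidal $\varphi\in W^1_2(G\cap B)$ vanishing on $\Sigma$ and on $G\cap\partial B$. On surfaces, vanishing is meant in the sense of traces. Thus $u$ is a Stokes flow with no slip on $\Sigma$ and zero traction on the rest of $\partial G$. A \emph{free flow} is one with $\Sigma=\emptyset$. A flow in $G$ is a flow in $G\cap B$ for every $B$.

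Let $J=\operatorname{diag}(-1,1,1)$. We call $u$ \emph{symmetric} if $u(Jx)=-Ju(x)$. The field $e$ is symmetric, and a continuous symmetric field is a multiple of $e$ at each point of the plane $x_1=0$. All the domains and no-slip sets constructed below are invariant under $J$. By uniqueness, minimizers with symmetric data are symmetric.

\subsection{A plate and a needle}
For a large integer $R$ put $\ell=R^3$ and
\begin{gather*}
\psi(x')=-\ell\min\{1,(2-|x'|)_+\},\qquad K=\{\tau(x)>\psi(x')\},\\
T=\{x_1=0,\ 0\le\tau\le1-|x_2-R|\},\qquad z=(0,0,-\ell).
\end{gather*}
The domain $K$ consists of $H$ and the needle $P=\{-\ell<\tau\le0,\ |x'|<2+\tau/\ell\}$. The tip of the needle is flat and has centre $z$. The plate $T$ is a triangle standing on $\partial H$.

Let $\mathcal H$ be the space of solenoidal fields on $H$ with $\nabla\varphi,\ \varphi/|x|\in L_2(H)$. By (A2), it is a Hilbert space with inner product $a_H$. Let $W$ minimize $a_K$ among solenoidal fields on $K$ which vanish on $T$ and whose restriction to $H$ lies in $e+\mathcal H$. Then $W$ is a symmetric $T$-flow in $K$.

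\begin{lemma}\label{lever}
If $R$ is large enough, then $W(z)=Ae$ with $A>2$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $R$.

\emph{Step 1: the far field of the plate.} Put $b=(0,R,R)\in\partial H$. The plate $T^0=T-b\subset B_2$ does not depend on $R$. Let $W^0\in e+\mathcal H$ minimize $a_H$ among fields vanishing on $T^0$, and put $m=a_H(W^0)>0$.

If $\varphi\in\mathcal H$ equals a constant $\xi$ on $T^0$, then $a_H(W^0,\varphi)=-m\xi_1$. Indeed, the left side depends only on $\xi$, by minimality. For $\xi=e$ take $\varphi=e-W^0$. For $\xi\perp e$ take $\varphi$ with $\varphi(Jx)=J\varphi(x)$. Given $Z\in\mathcal H$, subtract from it a solenoidal cut-off (A1) of $Z-Z(0)$. This shows that
\begin{equation}\label{drag}
|a_H(W^0,Z)+mZ_1(0)|\le C\sup_{H_4}|\nabla Z|
\end{equation}
whenever $Z$ is smooth on $\overline{H_4}$.

Let $s\ge8$, let $F\in L_2$ vanish outside $H_{s,2s}$, and define $Z\in\mathcal H$ by $a_H(Z,\varphi)=\int_HF\cdot\varphi$ for $\varphi\in\mathcal H$. Then $\|Z/|x|\|_{L_2}\le Cs\|F\|_{L_2}$, and $Z$ is a free flow in $H_s$. By (A3), $\sup_{H_4}|\nabla Z|\le Cs^{-1/2}\|F\|_{L_2}$. The Stokeslet
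\[
\Gamma(x)=\frac e{|x|}+\frac{x_1x}{|x|^3}
\]
has stress $-6x_1\,x\otimes x/|x|^5$, so its traction on $\partial H\setminus\{0\}$ is zero. Green's formula gives $\int_HF\cdot\Gamma=c_*Z_1(0)$, where $c_*=6\int_{H\cap\partial B_1}x_1^2>0$. Also $\int_HF\cdot(W^0-e)=a_H(W^0,Z)$. Put $c=m/c_*$ and $Y=W^0-e+c\Gamma$. Since $F$ is arbitrary, \eqref{drag} gives $\|Y\|_{L_2(H_{s,2s})}\le Cs^{-1/2}$. By (A3),
\[
|Y(x)|+|x||\nabla Y(x)|\le C|x|^{-2}\qquad\text{for large }|x|.
\]

The minimizer in $H$ for the plate $T$ is $W_H(x)=W^0(x-b)$. On the plane $x_1=0$ the only nonzero first derivatives of $\Gamma$ are $\partial_1\Gamma_j=-\partial_j\Gamma_1=x_j/|x|^3$, $j=2,3$. Therefore
\[
\rho(x)=e+Y(-b)-c\Gamma(-b)-c\,(x\cdot\nabla)\Gamma(-b)
\]
is a rigid motion. Since $\partial_3\Gamma_1(-b)=2^{-3/2}R^{-2}$ and $\ell=R^3$, we have
\begin{equation}\label{rho}
\|W_H-\rho\|_{C^1(H_6)}\le CR^{-3},\qquad \rho_1(z)=2^{-3/2}cR+O(1).
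\end{equation}

\emph{Step 2: attaching the needle.} Let $\zeta$ be a solenoidal cut-off of $\rho-W_H$, equal to this field on $H_3$ and zero outside $B_6$. The base of the needle lies in $B_3$. So the field equal to $W_H+\zeta$ in $H$ and to $\rho$ in $P$ competes with $W$. Both $\zeta$ and $W-W_H$ are $a_H$-orthogonal to $W_H$. Hence
\[
a_H(W-W_H)+a_P(W)\le a_H(\zeta)\le CR^{-6}.
\]
With (A2) and \eqref{rho} this gives
\begin{equation}\label{base}
\|W-\rho\|_{W^1_2(H_6)}+a_P(W)^{1/2}\le CR^{-3}.
\end{equation}

\emph{Step 3: the needle moves almost rigidly.} We use Toupin's argument for Saint-Venant's principle \cite{To}. Let $E_j=a_{P\cap\{\tau<-j\}}(W)$, and let $Q_j=P\cap\{-j-2<\tau<-j\}$ for $0\le j\le\ell-2$. The sets $Q_j$ are convex, with diameter and inradius comparable to $1$. By Korn's inequality there are rigid motions $\rho_j$ with
\[
\|W-\rho_j\|^2_{W^1_2(Q_j)}\le C(E_j-E_{j+2}).
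\]
Replace $W$ by $\rho_j$ below $Q_j$, and in $Q_j$ by $\rho_j$ plus a solenoidal cut-off of $W-\rho_j$, with window on the lateral surface. Minimality gives $E_j\le C(E_j-E_{j+2})$. So $E_j$ decays geometrically, and $\sum_jE_j^{1/2}\le CE_0^{1/2}\le CR^{-3}$.

Comparison on $Q_j\cap Q_{j+1}$ gives $|\rho_j(z)-\rho_{j+1}(z)|\le C\ell E_j^{1/2}$. Comparison of traces on the base of the needle, with \eqref{base}, gives $|\rho(z)-\rho_0(z)|\le C\ell R^{-3}$. Finally, (A3) gives $|W(z)-\rho_{\ell-2}(z)|\le CE_{\ell-2}^{1/2}$. Adding these, $|W(z)-\rho(z)|\le C\ell R^{-3}=C$. The lemma follows from \eqref{rho} and symmetry.
\end{proof}

\subsection{The self-similar domain}
Fix such an $R$ and dilate the configuration by the factor $\delta=1/(2\ell)$, keeping the notation $\psi,K,P,T,z,W$. Now $\overline P\cup T\subset B_1$ and $z=(0,0,-1/2)$. With $r_1=\delta/2$ we have $K\cap B(z,r_1)=z+H_{r_1}$. For $0<\eta<r_1^2$ put
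\[
L=\eta^{-1/2},\qquad \Lambda x=z+\eta x,\qquad K_\eta=\Big\{\tau(x)>\sum_{k\ge0}\eta^k\psi(x'/\eta^k)\Big\},\qquad \Sigma_0=\bigcup_{k\ge0}\Lambda^kT.
\]
For $0<\theta<1/4$ we thicken the plates and join them. Let
\begin{gather*}
\kappa_\theta(x')=\big(\delta-|x_2-\delta R|-|x_1|/\theta\big)_+,\qquad
T_\theta=\{x'\in\operatorname{supp}\kappa_\theta,\ 0\le\tau\le\kappa_\theta(x')\},\\
\Delta_\theta=\{x':|x_1|<\theta x_2,\ x_2<L\},\qquad
\Sigma_\theta=\bigcup_{k\ge0}\Lambda^kT_\theta\ \cup\ \{x\in\partial K_\eta:x'\in\overline{\Delta_\theta}\}.
\end{gather*}
The domain of the counterexample will be
\begin{equation}\label{domain}
\Omega_\theta=B_{2L}\cap\Big\{\tau(x)>\sum_{k\ge0}\eta^k(\psi+\kappa_\theta)(x'/\eta^k)\Big\},
\end{equation}
and $S_D$ will be the part of this graph that lies over the triangle $\Delta_\theta$.

The gradient of $\psi+\kappa_\theta$ is supported in $\{\delta\le|x'|<1\}$. The gradients of the terms of the series thus have disjoint supports, and its sum is Lipschitz. Outside $B_1$, the set $\Omega_\theta$ coincides with the half-ball $H_{2L}$. So $\Omega_\theta$ is a bounded Lipschitz domain with connected boundary. Since a triangle is a planar Lipschitz domain, $S_D$ and $S_N=\partial\Omega_\theta\setminus\overline{S_D}$ are admissible patches.

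The supports of all the functions $\kappa_\theta(\cdot/\eta^k)$ lie in $\Delta_\theta$. Hence extension by zero identifies the fields in $W^1_2(\Omega_\theta)$ vanishing on $S_D$ with the fields in $W^1_2(K_\eta\cap B_{2L})$ vanishing on $\Sigma_\theta$. We work in the latter setting, in which the domain does not depend on $\theta$.

The map $\Lambda$ takes $K_\eta\cap B_{r_1/\eta}$ onto $K_\eta\cap B(z,r_1)$, and $\Sigma_0\cap B_{r_1/\eta}$ onto $\Sigma_0\cap B(z,r_1)$. It also takes $\Sigma_\theta\cap B_L$ onto $\Sigma_\theta\cap B(z,\eta L)$. Therefore, for $0\le\theta<1/4$, if $u$ is a symmetric $\Sigma_\theta$-flow in $K_\eta\cap B_L$, then so is $u\circ\Lambda$.

\begin{lemma}\label{two}
The following estimates hold with an absolute constant $C$.
\begin{itemize}
\item[$(i)$] If $s\ge1$, $0\le\theta<1/4$ and $u$ is a $\Sigma_\theta$-flow in $K_\eta\cap B_{3s}$, then
\[
a_{K_\eta\cap B_{2s}}(u)\le Cs^{-2}\|u\|^2_{L_2(H_{s,3s})}.
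\]
The same is true for $T$-flows in $K$.
\item[$(ii)$] Let $s\ge4$ and let $u$ be a $\Sigma_0$-flow in $K_\eta\cap B_s$. Let $v$ be the free flow in $H_s$ with $v=u$ on $H\cap\partial B_s$. Then $[u-v]_s\le C\|v\|_{W^1_2(H_2)}$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Put $F(t)=a_{K_\eta\cap B_t}(u)$ and let $2s\le t<t'\le3s$. Take $\chi=1$ in $B_t$ and $\chi=0$ outside $B_{t'}$. Solve $\dv\zeta=\nabla\chi\cdot u$ in $H_{s,t'}$ by (A1), with a window in $\partial H\cap\{|x_1|>|x|/2\}$. This window avoids $\Sigma_\theta$, so $\chi u-\zeta$ is a test field. We obtain
\[
F(t)\le\frac C{t'-t}F(t')^{1/2}\|u\|_{L_2(H_{s,3s})}\le\frac12F(t')+\frac C{(t'-t)^2}\|u\|^2_{L_2(H_{s,3s})}.
\]
The usual iteration \cite[Chapter V, Lemma 3.1]{Gi} completes the proof.

$(ii)$ Let $\zeta$ be a solenoidal cut-off of $v$, equal to $v$ on $H_1$ and zero outside $B_2$. Let $\tilde v=v-\zeta$ on $H_{1,s}$ and $\tilde v=0$ on $K_\eta\cap B_1$. Then $\varphi=u-\tilde v$ is a test field for $u$. Let $\hat\varphi$ be the extension (A4) of $\varphi|_{H_{1,s}}$ to $H_s$. It is a test field for $v$. Hence
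\[
a_{K_\eta\cap B_s}(\varphi)=-a_{H_s}(v-\zeta,\hat\varphi)=a_{H_s}(\zeta,\hat\varphi)\le C\|v\|_{W^1_2(H_2)}\,a_{K_\eta\cap B_s}(\varphi)^{1/2}.
\]
Thus $a_{H_s}(\hat\varphi)^{1/2}\le C\|v\|_{W^1_2(H_2)}$. Since $u-v=\hat\varphi-\zeta$ on $H_{1,s}$, the claim follows from (A2).
\end{proof}

The next lemma shows that the amplification survives when the smaller copies are attached.

\begin{lemma}\label{step0}
There is an absolute constant $C_1$ with the following property. Given $C_0>0$, let $\eta$ be sufficiently small. If $u$ is a symmetric $\Sigma_0$-flow in $K_\eta\cap B_{L/4}$ and $[u-e]_{L/4}\le C_0$, then there is $c>2$ such that $[u\circ\Lambda-ce]_L\le C_1c$.
\end{lemma}

\begin{proof}
Let $\eta_j\to0$, with corresponding $L_j$ and $\Lambda_j$, and let $u_j$ satisfy the hypothesis. It suffices to prove the conclusion along a subsequence.

The domains $K_{\eta_j}$ and $K$ agree outside $B(z,\eta_j)$. By Lemma \ref{two}$(i)$ and Korn's inequality, $u_j$ is eventually bounded in $W^1_2$ on each set $(K\cap B_s)\setminus\overline{B(z,r)}$, where $s>3$ and $0<r\le r_1$. We may assume that $u_j$ converges weakly on all these sets to a field $u$.

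Let $v_j$ be the free flow in $z+H_{r_1}$ which equals $u_j$ on the hemisphere. These fields are symmetric and bounded in $W^1_2$. By (A3), we may assume that they converge weakly, and in $C^1$ near $z$, to a free flow $v$. Lemma \ref{two}$(ii)$ gives
\begin{equation}\label{close}
[(u_j-v_j)\circ\Lambda_j]_{r_1/\eta_j}\le C\|v_j\circ\Lambda_j\|_{W^1_2(H_2)}=C'|v(z)|+o(1),
\end{equation}
where $C'$ is absolute. In the original variables, this says that the integral of $|u_j-v_j|^2/|x-z|^2$ over $z+H_{\eta_j,r_1}$ is $O(\eta_j)$. Hence $u=v$ in $z+H_{r_1}$.

A solenoidal cut-off splits any test field into one supported in $\overline{B(z,r_1)}$ and one vanishing near $z$. Consequently $u$ is a $T$-flow in all of $K$. Moreover $(u-e)/|x|\in L_2(H\setminus B_1)$, and the same holds for $W$. Apply Lemma \ref{two}$(i)$ to $u-W$ and let $s\to\infty$. We find that $u-W$ is a rigid motion. It vanishes on $T$, so $u=W$. In particular $v(z)=Ae$.

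By symmetry $v_j(z)=c_je$, and $c_j\to A>2$. Since $\nabla v_j$ is uniformly bounded near $z$,
\[
[v_j\circ\Lambda_j-c_je]_{L_j}\le C\eta_jL_j^{3/2}=C\eta_j^{1/4}\to0 .
\]
Together with \eqref{close}, this proves the assertion with $C_1=C'+1$.
\end{proof}

\subsection{Joining the plates}
Here $\eta$ is fixed. Let $G=K_\eta\cap B_{2L}$, and let $V_\theta$ be the space of solenoidal fields in $W^1_2(G)$ vanishing on $\Sigma_\theta$. These spaces increase as $\theta$ decreases, and all of them lie in $V_0$.

\begin{lemma}\label{dense}
The union of the spaces $V_\theta$, $\theta>0$, is dense in $V_0$.
\end{lemma}

\begin{proof}
By Korn's inequality, $a_G$ is an equivalent inner product on $V_0$. Let $u\in V_0$ be orthogonal to every $V_\theta$, $\theta>0$. By (A1) there is a unique $\pi_\theta\in L_2(\Omega_\theta)$ such that
\begin{equation}\label{pr}
\int_{\Omega_\theta}\sigma(u,\pi_\theta):\nabla\varphi=0\quad\text{for all }\varphi\in W^1_2(G)\text{ vanishing on }\Sigma_\theta .
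\end{equation}
By uniqueness, the $\pi_\theta$ are restrictions of one function $\pi$ on $G\setminus\Sigma_0$. The two halves $G^\pm=G\cap\{\pm x_1>0\}$ are Lipschitz domains, and in each of them $\nabla\pi=\triangle u\in W^{-1}_2(G^\pm)$. By Ne\v cas' inequality (A1), $\pi\in L_2(G)$.

The compact sets $\Sigma_\theta$ decrease to $\Sigma_0\cup\mathcal C$, where $\mathcal C=\{x\in\partial K_\eta:x_1=0,\ 0\le x_2\le L\}$. So \eqref{pr} gives $\int_G\sigma(u,\pi):\nabla\varphi=0$ for every $\varphi\in W^1_2(G)$ which vanishes near $\Sigma_0\cup\mathcal C$.

The field $u$ is a limit of such $\varphi$, which need not be solenoidal. To see this, first truncate its components to make them bounded. Next cut off near $\mathcal C$, which is a Lipschitz curve and so has zero $W^1_2$-capacity in $\R^3$. Only finitely many plates now meet the support, and the trace on each of them is zero. By Hardy's inequality we can cut off near these as well. It follows that $a_G(u)=\int_G\sigma(u,\pi):\nabla u=0$, and $u=0$.
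\end{proof}

\begin{lemma}\label{step}
Let $C_0>C_1$, and let $\eta$ be as in Lemma \ref{step0}, with $L\ge16$. For all sufficiently small $\theta>0$ the following holds. If $u$ is a symmetric $\Sigma_\theta$-flow in $K_\eta\cap B_L$ and $[u-e]_L\le C_0$, then there is $c>2$ such that $[u\circ\Lambda-ce]_L\le C_0c$.
\end{lemma}

\begin{proof}
Suppose that this fails for flows $u_j$, with $\theta_j\to0$. By Lemma \ref{two}$(i)$ and Korn's inequality, $u_j$ is bounded in $W^1_2(K_\eta\cap B_{L/2})$. A subsequence converges weakly there, and strongly in $L_2$, to a symmetric solenoidal field $u$ vanishing on $\Sigma_0$.

Let $\varphi\in V_0$ vanish outside $B_{L/4}$. By Lemma \ref{dense} there are $\varphi_j\in V_{\theta_j}$ converging to $\varphi$. After a solenoidal cut-off in $H_{L/4,L/2}$, with a window as in Lemma \ref{two}$(i)$, they vanish outside $B_{L/2}$ and still converge to $\varphi$. Passing to the limit in $a_G(u_j,\varphi_j)=0$, we see that $u$ is a $\Sigma_0$-flow in $K_\eta\cap B_{L/4}$. Also $[u-e]_{L/4}\le C_0$.

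Lemma \ref{step0} gives $c>2$ with $[u\circ\Lambda-ce]_L\le C_1c<C_0c$. Since $\Lambda(H_{1,L})\subset K_\eta\cap B_1$, convergence in $L_2$ gives $[u_j\circ\Lambda-ce]_L<C_0c$ for large $j$. This is a contradiction.
\end{proof}

\subsection{Unbounded solutions and failure of the $L_p$ estimate}
On any Lipschitz domain, problem \eqref{P} with $h=0$, $f\in L_{6/5}(\Omega)$ and $g\in L_2(S_N)$ has exactly one finite energy solution, by convex minimization and (A1). On a creased domain, Theorem \ref{main} and \eqref{emb} show that this solution is H\"older continuous when $f\in L_3(\Omega)$ and $g=0$.

\begin{theorem}\label{counter}
There exist a bounded Lipschitz domain $\Omega\subset\R^3$ with connected boundary, a decomposition of $\bO$ into admissible patches $S_D,S_N$, and a number $s_0\in(1,\infty)$ such that the following hold for all $\alpha,\beta\ge0$.
\begin{itemize}
\item[$(i)$] For some $f\in L_3(\Omega)$, the finite energy solution of \eqref{P} with $h=0$, $g=0$ is unbounded. Its trace does not belong to $L_s(S_N)$ for any $s>s_0$.
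\item[$(ii)$] Let $1\le p<s_0/(s_0-1)$, and let $u_g$ be the finite energy solution with $f=0$, $h=0$ and traction $g$. There are no constants $C,\delta_0>0$ such that
\begin{equation}\label{false}
\|u_g\|_{L_{3/2}(\Omega)}\le C\|g\|_{L_p(S_N)}
\end{equation}
for all $g\in L_\infty(S_N)$ with $\|g\|_{L_p(S_N)}\le\delta_0$.
\end{itemize}
In particular, for these $p$ the conclusion of Theorem \ref{main} is false on $\Omega$, even for small data and for the linear Stokes system.
\end{theorem}

\begin{proof}
Let $w$ be the minimizer over $V_\theta$ of
\[
a_G(w)+\int_{H_{L,2L}}|w-e|^2 .
\]
It is symmetric and satisfies
\begin{equation}\label{w}
a_G(w,\varphi)=\int_{H_{L,2L}}(e-w)\cdot\varphi\qquad(\varphi\in V_\theta).
\end{equation}
In particular, it is a $\Sigma_\theta$-flow in $K_\eta\cap B_L$.

Fix a solenoidal field which is zero in $B_1$ and equal to $e$ on $H\setminus B_2$. It belongs to $V_0$. By Lemma \ref{dense}, the minimum above is therefore bounded by an absolute constant, once $\theta$ is small depending on $\eta$. Apply (A4) to $w$, and then (A2) in $H_{2L}$. This gives $[w-e]_L\le C_2$ with an absolute constant $C_2$.

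We now fix the parameters in order. Take $C_0>\max\{C_1,C_2\}$. Take $\eta$ so small that Lemma \ref{step0} applies, $L\ge16$, and the last inequality in \eqref{sup} below holds. Take $\theta$ so small that Lemma \ref{step} and the bound $[w-e]_L\le C_2$ apply. Let $\Omega=\Omega_\theta$, as in \eqref{domain}.

Starting from $c_0=1$, apply Lemma \ref{step} successively to the flows $c_k^{-1}\,w\circ\Lambda^k$. We obtain numbers $c_k\ge2^k$ with
\[
[w\circ\Lambda^k-c_ke]_L\le C_0c_k\qquad(k\ge0).
\]
The half-ball $(L/2)e+H_{L/8}$ lies in $H_{1,L}$, and its closure avoids $\Sigma_\theta$. So $w\circ\Lambda^k-c_ke$ is a free flow in it. By (A3),
\begin{equation}\label{sup}
\sup_{(L/2)e+H_{L/16}}|w\circ\Lambda^k-c_ke|\le CC_0L^{-1/2}c_k\le c_k/2 ,
\end{equation}
where $C$ is absolute. Hence $|w|\ge2^{k-1}$ on a half-ball in $\Omega$ whose flat face lies in $S_N$ and has area at least $\eta^{2k}$. Thus $w$ is unbounded, and $\int_{S_N}|w|^s\ge2^{(k-1)s}\eta^{2k}$ for every $k$. It follows that $w\notin L_s(S_N)$ for $s>s_0:=2\log_2(1/\eta)$.

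By \eqref{w} and (A1), $w$ is the velocity of the finite energy solution of \eqref{P} with $h=0$, $g=0$ and
\[
f=\mathbf 1_{H_{L,2L}}(w-e)-\alpha w-\beta|w|w .
\]
Since $w\in L_6(\Omega)$, we have $f\in L_3(\Omega)$. This proves $(i)$.

Suppose that \eqref{false} holds. Fix $g\in L_\infty(S_N)$ and let $u=u_{tg}$, where $t>0$ is small. Testing the equation for $u$ with $u$ gives $\|u\|_{W^1_2}\le C_gt$. Testing it with $w$, and using \eqref{w} with $\varphi=u$, gives
\[
t\int_{S_N}g\cdot w=\int_{H_{L,2L}}(e-w)\cdot u+\alpha\int_\Omega u\cdot w+\beta\int_\Omega|u|u\cdot w .
\]
The first two terms on the right are bounded by $C\|u\|_{L_{3/2}}\le Ct\|g\|_{L_p}$. The last one is $O(t^2)$. Dividing by $t$ and letting $t\to0$, we get $|\int_{S_N}g\cdot w|\le C\|g\|_{L_p}$ for all bounded $g$. So $w\in L_{p'}(S_N)$, where $p'$ is the conjugate exponent. This is impossible because $p'>s_0$, and $(ii)$ follows.
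\end{proof}

\appendix
\section{Some standard facts on the Stokes system}\label{app}

\noindent\textbf{(A1) The divergence equation.} Let $G$ be a bounded Lipschitz domain and $\omega$ a nonempty open part of $\partial G$, called the \emph{window}. Every $d\in L_2(G)$ equals $\dv\zeta$ for some $\zeta\in W^1_2(G)$ with $\zeta=0$ on $\partial G\setminus\omega$ and $\|\zeta\|_{W^1_2}\le C\|d\|_{L_2}$. This is Bogovski\u\i's theorem \cite[Section III.3]{Ga}, after subtracting a multiple of a fixed field with nonzero flux through $\omega$. The bound for $\nabla\zeta$ is invariant under dilation. It is uniform for the convex sets and half-shells of controlled shape used above.

Two consequences are used repeatedly. First, a bounded functional on $W^1_{2,D}$ which vanishes on solenoidal fields has the form $\varphi\mapsto\int\pi\dv\varphi$, with a unique $\pi\in L_2$. Second, a solenoidal field $v$ has a \emph{solenoidal cut-off} $\chi v-\zeta$. Here $\dv\zeta=\nabla\chi\cdot v$ is solved in a region that contains the transition zone of $\chi$, with a window on the traction-free boundary, and $\zeta$ is extended by zero.

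We also use the dual statement, Ne\v cas' inequality: if $\pi\in L_{2,\rm loc}(G)$ and $\nabla\pi\in W^{-1}_2(G)$, then $\pi\in L_2(G)$.

\medskip
\noindent\textbf{(A2) Korn's and Hardy's inequalities.} On a bounded Lipschitz domain $G$, the quantity $a_G(w)^{1/2}$ controls the $W^1_2$ distance from $w$ to the rigid motions \cite[Chapter I]{OSY}. It controls the full norm if $w$ vanishes on a piece of surface. Combining this with Hardy's inequality in $\R^3$ and scaling, we get
\[
\big\|\,w/|x|\,\big\|_{L_2(H_s)}+\|\nabla w\|_{L_2(H_s)}\le C\big(a_{H_s}(w)^{1/2}+s^{-1}\|w\|_{L_2(H_{s/2,s})}\big).
\]
The last term may be omitted if $w=0$ on $H\cap\partial B_s$, or if $s=\infty$ and $w/|x|\in L_2(H)$.

\medskip
\noindent\textbf{(A3) Regularity.} A free flow $u$ in a ball $B(y,s)$, or in a half-ball $y+H_s$, is smooth, up to the flat boundary in the second case. On the concentric ball or half-ball of radius $s/2$, it satisfies $|\nabla^ku|\le C_ks^{-k-3/2}\|u\|_{L_2}$. This follows from the Caccioppoli inequality and the local estimates of \cite{ADN} for the traction problem.

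\medskip
\noindent\textbf{(A4) Extension.} A solenoidal field $w\in W^1_2(H_{1,2})$ has a solenoidal extension $\hat w\in W^1_2(H_2)$ with $a_{H_2}(\hat w)\le Ca_{H_{1,2}}(w)$. To construct it, subtract the nearest rigid motion, extend, correct the divergence in $H_1$ by (A1) with a window in $\partial H$, and add the rigid motion back.

\end{document}
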